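\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\too}{\longrightarrow}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\hj}{\widehat{\jmath}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\git}{/\!\!/}

\begin{document}

\baselineskip=15.5pt

\title[Torelli theorem via reducible connections]{Torelli theorem
for moduli spaces of $\SL(r,\CC)$--connections via reducible
connections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cM_X$ be the moduli space of holomorphic
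$\SL(r,\CC)$--connections on a compact connected Riemann surface $X$
of genus $g$, where $r\geq 2$. Biswas and Mu\~noz showed that the
variety $\cM_X$ determines $X$ if $g\geq 3$ and $(g,r)\neq(3,2)$. We
give a short proof that works for all $g\geq 2$ and $r\geq 2$, and
also for $\GL(r,\CC)$--connections. The Jacobian of $X$ is found by
counting the branches of the singular locus of $\cM_X$. Its
polarization is found by mapping $\pi_1(X)$ to a free group.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $g\geq 2$ and $r\geq 2$. For a compact connected Riemann
surface $X$ of genus $g$, write $\cM_X$ for the moduli space of
holomorphic $\SL(r,\CC)$--connections on $X$. These are the pairs
$(E,D)$ in which
\begin{itemize}
\item $E$ is a rank $r$ holomorphic vector bundle on $X$, and
\item $D$ is a holomorphic connection on $E$ whose determinant is the
trivial connection.
\end{itemize}
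Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{thm:SL}
Let $X$ and $Y$ be compact connected Riemann surfaces of genus $g$.
Then $\cM_X\cong\cM_Y$ as algebraic varieties if and only if
$X\cong Y$.
\end{theorem}

Dropping the condition on the determinant gives the moduli space
$\hM_X$ of holomorphic $\GL(r,\CC)$--connections, to which the same
method applies.

\begin{theorem}\label{thm:GL}
For $X$ and $Y$ as above, $\hM_X\cong\hM_Y$ as algebraic varieties if
and only if $X\cong Y$.
\end{theorem}

The isomorphisms have to be algebraic, since as complex analytic
spaces $\cM_X$ and $\hM_X$ depend on $g$ and $r$ alone.

For $g\geq 3$ and $(g,r)\neq(3,2)$, both theorems are due to Biswas
and Mu\~noz \cite{BM2}, who had earlier treated logarithmic
connections in \cite{BM1}. (The last section of \cite{BM2} discusses
real curves, which we do not consider.) Their proof is the only one
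known to us. It obtains the Jacobian $J_X$ from the mixed Hodge
structure on $H^3$ of the smooth locus of $\cM_X$, by means of
codimension estimates and the corresponding result for the moduli
space of stable bundles. Recovering the polarization takes Brauer
groups, Higgs bundles and the nilpotent cone, Lefschetz theorems, and
monodromy over the moduli space of curves.

None of these tools is needed here. We study the map
\[
j\,:\,L\,\longmapsto\, L^{\oplus(r-1)}\oplus L^{1-r}
\]
to $\cM_X$ from the group of rank one connections, which is an affine
bundle over $J_X$. The proof consists of two observations.
\begin{itemize}
\item The image of $j$ can be recognized from the number of local
branches of the singular locus of $\cM_X$. This gives $J_X$
(Section \ref{sec:sing}).
\item The pullback of $H^2(\cM_X,\QQ)$ by $j$ is the line spanned by
the theta class. This comes down to the vanishing of
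$H^2(\SL(r,\CC)^2,\QQ)$ and the quasiprojectivity of $\cM_X$
(Section \ref{sec:coh}).
\end{itemize}

The idea of looking for the Jacobian in the singular locus comes from
the theory of bundles. Narasimhan and Ramanan \cite{NR} showed that,
for $g\geq 3$, the moduli space of semistable rank two bundles with
trivial determinant is singular exactly along the Kummer variety.
Closest to our approach is the Torelli theorem of Biswas and Hoffmann
\cite{BH} for principal bundles, which starts from the normalization
of the strictly semistable locus. The normalization in Lemma
\ref{lem:branches} is the analog of theirs. They proceed with
anticanonical linear systems on projective varieties. These are not
available for $\cM_X$, which is not complete and whose smooth locus
is symplectic; the two observations above take their place.

\section{Preliminaries}\label{sec:prel}

A connection $(E,D)$ will be denoted simply by $E$. Let $\hM^n_X$ be
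the moduli space of holomorphic connections of rank $n$ on $X$, so
that $\hM_X=\hM^r_X$. Direct sums, tensor products and determinants
define morphisms between these spaces.

\begin{theorem}[{Simpson \cite{Si1}, \cite[Section 7 and Theorem
11.1]{Si2}}]\label{thm:simpson}
The moduli space $\hM^n_X$ is an irreducible normal quasiprojective
variety. Its points are the isomorphism classes of rank $n$ direct
sums of irreducible connections. Monodromy is a biholomorphism from
$\hM^n_X$ to the character variety
$\Hom(\pi_1(X),\GL(n,\CC))\git\GL(n,\CC)$.
\end{theorem}

The irreducible connections form a Zariski open subset of $\hM^n_X$.
It is nonempty because $\pi_1(X)$ maps onto a free group of rank two.

Under tensor product, $\cA_X:=\hM^1_X$ is an algebraic group of
dimension $2g$. Forgetting the connection is a surjective homomorphism
\[
p\,:\,\cA_X\,\too\, J_X\,:=\,\Pic^0(X)
\]
with kernel $H^0(X,K_X)\cong\CC^g$. So $p$ is a Zariski locally
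trivial principal $\CC^g$--bundle. Hence every algebraic line bundle
on $\cA_X$ is a pullback from $J_X$ \cite[Proposition 1.9]{Fu}. Also,
$p$ is a homotopy equivalence, and we use it to identify the
(co)homology of $\cA_X$ with that of $J_X$.

The variety $\cM_X$ is the fiber of $\det:\hM_X\to\cA_X$ over the
identity. The morphism
\begin{equation}\label{eq:etale}
\cM_X\times\cA_X\,\too\,\hM_X\,,\qquad (E,L)\,\longmapsto\,E\otimes L
\end{equation}
is \'etale, being the pullback by $\det$ of the $r$--th power map of
$\cA_X$.

The next two lemmas are well known; for the first, see
\cite[Lemma 2.4]{BS}. We recall the arguments for completeness.

\begin{lemma}\label{lem:sing}
The singular points of $\hM_X$ are exactly the reducible connections.
\end{lemma}

\begin{proof}
By \cite[Section 10]{Si2}, the formal completion of $\hM_X$ at $E$ is
that of
\[
\{\eta\in H^1(X,\mathrm{End}(E))\,:\,[\eta,\eta]=0\}\git
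\mathrm{Aut}(E)
\]
at the origin, the cohomology being that of the local system. For
irreducible $E$ the bracket and the action are trivial, so this is a
vector space. Suppose that $E$ is the sum of nonisomorphic irreducible
connections $E_1,E_2$ of ranks $r_1,r_2$. Then
$V:=H^1(X,\Hom(E_1,E_2))$ has dimension $2(g-1)r_1r_2\geq 2$, and we
get the product of a vector space with
$\{(v,w)\in V\oplus V^*: w(v)=0\}\git\CC^*$. The latter is the cone of
traceless endomorphisms of $V$ of rank at most one, which is singular
at the origin. Such $E$ are dense among the reducible connections.
\end{proof}

\begin{lemma}\label{lem:finite}
The direct sum morphism $\hM^m_X\times\hM^n_X\to\hM^{m+n}_X$ is
finite.
\end{lemma}

\begin{proof}
A morphism is finite exactly when it has finite fibers and is proper
in the classical topology. We may therefore pass to the character
varieties, whose coordinate rings are generated by the traces of the
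elements $\gamma\in\pi_1(X)$ \cite{Pr}. The traces of $\rho_1(\gamma)$
and $\rho_2(\gamma)$ are sums of roots of the characteristic
polynomial of $(\rho_1\oplus\rho_2)(\gamma)$. Hence they are integral
over the coordinate ring of the target.
\end{proof}

\section{The singular locus of the moduli space}\label{sec:sing}

Consider the morphisms
\[
\begin{aligned}
j\,&:\,\cA_X\too\cM_X\,, & L&\longmapsto
L^{\oplus(r-1)}\oplus L^{1-r}\,,\\
\hj\,&:\,\cA_X^2\too\hM_X\,, &\quad (L,L')&\longmapsto
L^{\oplus(r-1)}\oplus L'\,.
\end{aligned}
\]
They are finite by Lemma \ref{lem:finite}. We will describe their
images intrinsically.

For a point $E$ of $\cM_X$ or $\hM_X$, let $b(E)$ be the number of
local analytic branches at $E$ of the singular locus of that variety.
Equivalently, $b(E)$ is the number of points over $E$ in the
normalization of the (reduced) singular locus.

\begin{lemma}\label{lem:branches}
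Let $E=\bigoplus_i E_i^{\oplus m_i}$, where the $E_i$ are irreducible
and pairwise nonisomorphic, and put $N(E):=\prod_i(m_i+1)$. Then
\[
b(E)\,=\,\lceil N(E)/2\rceil-1\,.
\]
\end{lemma}

\begin{proof}
As the map in Eqn.\ \eqref{eq:etale} is \'etale, it is enough to treat
$\hM_X$. Let $\mathcal S$ be the quotient of
$\coprod_{n=1}^{r-1}\hM^n_X\times\hM^{r-n}_X$ by the involution
exchanging the two entries. It is normal, and direct sum defines a
finite morphism from $\mathcal S$ onto the singular locus, by Lemmas
\ref{lem:sing} and \ref{lem:finite}. The unordered pairs of
irreducible connections form a dense open subset of $\mathcal S$, and
each of them is the only point in its fiber. So $\mathcal S$ is the
normalization of the singular locus.

Thus $b(E)$ counts, up to isomorphism, the unordered pairs of nonzero
connections with sum $E$. There are $N(E)$ isomorphism classes of
direct summands of $E$, namely the $\bigoplus_i E_i^{\oplus n_i}$ with
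$0\leq n_i\leq m_i$. Passing to the complement is an involution of
this set with at most one fixed point. It has $\lceil N(E)/2\rceil$
orbits, one of which is $\{0,E\}$.
\end{proof}

\begin{lemma}\label{lem:image}
Let $Z$ be the closure of $\{E\in\cM_X: b(E)=2^{r-1}-1\}$. Then
\[
j(\cA_X)\,=\,\{E\in Z\,:\,b(E)\leq r-1\}\,.
\]
The same description holds for $\hj(\cA_X^2)$ in $\hM_X$.
\end{lemma}

\begin{proof}
If $E$ is a sum of $r$ distinct rank one connections, then $N(E)=2^r$
and $b(E)=2^{r-1}-1$. If $E$ has an irreducible summand of rank at
least two, then $N(E)\leq 2^{\sum m_i}\leq 2^{r-1}$ and
$b(E)\leq 2^{r-2}-1$. The sums of rank one connections form a closed
subset by Lemma \ref{lem:finite}, and those with distinct summands are
dense in it. So this subset is $Z$.

Now take $E\in Z$, so that $\sum_i m_i=r$. It lies in the image of $j$
(or $\hj$) if and only if some $m_i$ is at least $r-1$. In that case
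$N(E)$ is $2r$ or $r+1$, and $b(E)\leq r-1$. Otherwise $r-m_i\geq 2$
for all $i$, whence
\[
N(E)\,\geq\,1+\sum_i m_i+\sum_{i<k}m_im_k
\,=\,1+r+\frac12\sum_i m_i(r-m_i)\,\geq\,2r+1\,,
\]
and $b(E)\geq r$.
\end{proof}

\begin{proposition}\label{prop:jac}
Let $f:\cM_X\to\cM_Y$ be an isomorphism of varieties. Then there are
an isomorphism of varieties $h:\cA_X\to\cA_Y$ and an isomorphism of
abelian varieties $\varphi:J_X\to J_Y$ such that $f\circ j=j\circ h$,
and $h$ and $\varphi$ induce the same maps in homology and cohomology.

The same holds with $\hM$, $\cA^2$, $J^2$, $\hj$ in place of $\cM$,
$\cA$, $J$, $j$.
\end{proposition}

\begin{proof}
We treat the two cases together, writing $B$ for $\cA$ or $\cA^2$. By
Lemma \ref{lem:image}, $f$ takes the image of $B_X$ onto the image of
$B_Y$, so it induces an isomorphism of their normalizations. If
$r\geq 3$, the finite morphisms $j$ and $\hj$ are injective. The
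normalizations are then $B_X$ and $B_Y$, and we obtain $h$.

Let $r=2$. The fibers of $j$ (respectively, $\hj$) are the orbits of
the involution $s$ of $B$ given by $L\mapsto L^{-1}$ (respectively,
$(L,L')\mapsto(L',L)$). So we have an isomorphism $B_X/s\to B_Y/s$,
which must be lifted. The fixed locus of $s$ has complex codimension
$2g$. Hence its complement $B^o$ is an \'etale double cover of the
smooth locus of $B/s$, and $\pi_1(B^o)=\pi_1(B)$. This group is a
lattice on which $s$ acts nontrivially, so it consists of exactly
those elements of $\pi_1(B^o/s)$ that have finitely many conjugates.
Our isomorphism therefore lifts to an isomorphism $B^o_X\to B^o_Y$ of
\'etale covers. The lift extends to an isomorphism $h:B_X\to B_Y$,
since $B$ is the normalization of $B/s$ in the function field of
$B^o$.

Finally, every morphism from an affine space to an abelian variety is
constant. So $h$ and $h^{-1}$ descend to mutually inverse morphisms
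between $J_X$ and $J_Y$ (respectively, $J_X^2$ and $J_Y^2$). Composing
with a translation, which is homotopic to the identity, gives an
isomorphism $\varphi$ of abelian varieties.
\end{proof}

\section{The second cohomology of the moduli spaces}\label{sec:coh}

Identify $\cA_X$ with $\Hom(\pi_1(X),\CC^*)$ by monodromy. For $u$ in
$H^1(X,\ZZ)=\Hom(\pi_1(X),\ZZ)$ and $z\in S^1$, let $z^u\in\cA_X$ be
the character $\gamma\mapsto z^{u(\gamma)}$. The loops $z\mapsto z^u$
identify $H^1(X,\ZZ)$ with $H_1(\cA_X,\ZZ)$. Accordingly, a class
$c\in H^2(\cA_X,\QQ)$ is the same as an alternating $\QQ$--valued form
on $H^1(X,\ZZ)$, where $c(u,v)$ is the value of $c$ on the torus
$(z,w)\mapsto z^uw^v$. The class $\theta_X$ of the theta divisor of
$J_X$ corresponds, up to sign, to the intersection form of $X$.

\begin{lemma}\label{lem:free}
We have $j^*H^2(\cM_X,\QQ)\subset\QQ\,\theta_X$.
\end{lemma}

\begin{proof}
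Take $c\in j^*H^2(\cM_X,\QQ)$. Let $\phi$ be a homomorphism from
$\pi_1(X)$ to the free group on two letters $x,y$, and let $u(\gamma)$
and $v(\gamma)$ be the exponent sums of $x$ and $y$ in $\phi(\gamma)$.
We claim that
\begin{equation}\label{eq:zero}
c(u,v)\,=\,0\,.
\end{equation}
Substituting matrices for $x$ and $y$ turns $\phi$ into a
representation of $\pi_1(X)$, and this defines a continuous map
$\SL(r,\CC)^2\to\cM_X$. It sends $(\delta(z),\delta(w))$ to
$j(z^uw^v)$, where $\delta(z):=\mathrm{diag}(z,\ldots,z,z^{1-r})$. So
the torus $(z,w)\mapsto j(z^uw^v)$ factors through $\SL(r,\CC)^2$.
Since $H^2(\SL(r,\CC)^2,\QQ)=0$, the claim follows.

Choose standard generators $a_1,b_1,\ldots,a_g,b_g$ of $\pi_1(X)$,
subject to the single relation $\prod_i[a_i,b_i]=1$. Let
$\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$ be the dual basis of
$H^1(X,\ZZ)$; it is a symplectic basis. Fix $i\neq k$. In the
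following choices of $\phi$, the generators not mentioned go to $1$.

First send one of $a_i,b_i$ to $x$, and one of $a_k,b_k$ to $y$. Then
Eqn.\ \eqref{eq:zero} gives
\[
c(\alpha_i,\alpha_k)\,=\,c(\alpha_i,\beta_k)\,=\,
c(\beta_i,\beta_k)\,=\,0\,.
\]
Next send $a_i,b_k$ to $x$, and $b_i,a_k$ to $y$. This respects the
relation because $[x,y][y,x]=1$, and we get
\[
0\,=\,c(\alpha_i+\beta_k,\,\beta_i+\alpha_k)\,=\,
c(\alpha_i,\beta_i)-c(\alpha_k,\beta_k)\,.
\]
Therefore $c$ is a multiple of the intersection form.
\end{proof}

It remains to produce one nonzero class. As $\cA_X$ contains no
complete curves, the following lemma needs an argument.

\begin{lemma}\label{lem:ample}
An ample line bundle on $\cA_X$ has nonzero first Chern class in
$H^2(\cA_X,\QQ)$.
\end{lemma}

\begin{proof}
We may assume that the line bundle is very ample. Write it as $p^*P$,
and suppose that its Chern class vanishes, so that $P\in\Pic^0(J_X)$.
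In a local trivialization of the principal $\CC^g$--bundle $p$, a
nonzero section of $p^*P$ is a polynomial on $\CC^g$ whose
coefficients are local sections of $P$. Changes of trivialization are
translations of $\CC^g$, and these leave the homogeneous part of top
degree unchanged. Its coefficients are therefore global sections of
$P$. Thus $H^0(J_X,P)\neq 0$, which forces $P$ to be trivial.

Consequently, finitely many regular functions separate the points of
$\cA_X$. As on any algebraic group, their translates span a finite
dimensional representation, and this one is faithful. So $\cA_X$ is a
linear algebraic group. This is impossible, because it has the abelian
variety $J_X$ as a quotient.
\end{proof}

We regard $j$ also as a map to $\hM_X$.

\begin{proposition}\label{prop:theta}
We have $j^*H^2(\hM_X,\QQ)=j^*H^2(\cM_X,\QQ)=\QQ\,\theta_X$.
\end{proposition}

\begin{proof}
The first space is contained in the second, and the second in the
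third by Lemma \ref{lem:free}. Being quasiprojective, $\hM_X$ carries
an ample line bundle. Its pullback by the finite morphism $j$ is
ample, so the first space is nonzero by Lemma \ref{lem:ample}.
\end{proof}

\section{The Torelli theorems}

We use the classical Torelli theorem \cite{We}: if some isomorphism of
abelian varieties $J_X\to J_Y$ pulls $\theta_Y$ back to $\theta_X$,
then $X\cong Y$. In Theorems \ref{thm:SL} and \ref{thm:GL}, only the
``only if'' part requires proof.

\begin{proof}[Proof of Theorem \ref{thm:SL}]
Let $f:\cM_X\to\cM_Y$ be an isomorphism. Proposition \ref{prop:jac}
gives an isomorphism $\varphi:J_X\to J_Y$ such that
\begin{equation}\label{eq:commute}
\varphi^*\circ j^*\,=\,j^*\circ f^*
\end{equation}
in cohomology. By Proposition \ref{prop:theta}, it follows that
$\varphi^*\theta_Y=\lambda\,\theta_X$ for some $\lambda\in\QQ$. Both
$\varphi^*\theta_Y$ and $\theta_X$ are ample classes with top
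self--intersection $g!$, so $\lambda>0$ and $\lambda^g=1$. Hence
$\lambda=1$, and $X\cong Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GL}]
Let $f:\hM_X\to\hM_Y$ be an isomorphism, and let $\psi:J_X^2\to J_Y^2$
be the isomorphism of abelian varieties given by Proposition
\ref{prop:jac}. Let $\iota$ denote the embedding
$L\mapsto(L,L^{1-r})$ of $\cA$ in $\cA^2$, or of $J$ in $J^2$. Thus
$j=\hj\circ\iota$.

We claim that the kernel of
\[
\hj_*\,:\,H_1(\cA_X^2,\QQ)\,\too\,H_1(\hM_X,\QQ)
\]
is $\iota_*H_1(\cA_X,\QQ)$. The kernel is contained in this subspace
because $\det\circ\,\hj$ induces $(u,v)\mapsto(r-1)u+v$. Conversely,
each loop $z\mapsto j(z^u)$ factors through the simply connected group
$\SL(r,\CC)$, by the map that sends a matrix $T$ to the representation
$\gamma\mapsto T^{u(\gamma)}$. This proves the claim.

Therefore $\psi_*$ maps $\iota_*H_1(J_X,\QQ)$ onto
$\iota_*H_1(J_Y,\QQ)$, and so $\psi$ maps the abelian subvariety
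$\iota(J_X)$ onto $\iota(J_Y)$. Define the isomorphism
$\varphi:J_X\to J_Y$ by $\iota\circ\varphi=\psi\circ\iota$. On
$H^2(\hM_Y,\QQ)$ we have
\[
\varphi^*\circ j^*\,=\,\iota^*\circ\psi^*\circ\hj^{\,*}
\,=\,\iota^*\circ\hj^{\,*}\circ f^*\,=\,j^*\circ f^*\,.
\]
This is Eqn.\ \eqref{eq:commute}, and we conclude as in the previous
proof.
\end{proof}

\end{document}
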